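\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fgl}{\mathfrak{gl}}
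\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\gC}{\mathfrak{g}^{\mathbb{C}}}
\newcommand{\GC}{G^{\mathbb{C}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Regularity and type of invariant generalized complex structures on semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We classify all invariant generalized complex structures, twisted or not, on a real semisimple Lie group of inner type. They are all regular, and this property characterizes inner type: every even-dimensional semisimple Lie group of outer type carries a non-regular invariant complex structure.

For an arbitrary real semisimple Lie group $G$ we prove a lower bound for the type of an invariant generalized complex structure. When the complex simple factors of $G$, if any, are special linear groups, we compute this bound and show that it is attained. We also show that a classification for all groups of outer type would include that of finite-dimensional commutative associative algebras.

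\section{Introduction}

A {\bf generalized complex structure} \cite{gualtieri,hitchin} on a manifold $M$ can be given by a subbundle $L\subset (TM\oplus T^*M)^{\C}$ which is maximal isotropic, is closed under the Courant bracket and satisfies $L\cap\bar L=0$. If the bracket is twisted by a closed real $3$-form $H$, the structure is called {\bf $H$-twisted}. The codimension of the projection of $L$ to $(TM)^{\C}$ is the {\bf type}. It is $0$ for a symplectic structure and $\frac12\dim M$ for a complex structure.

We study left-invariant structures on a real semisimple Lie group $G$ with Lie algebra $\fg$. Alekseevsky and David \cite{AD} encode such a structure by a subalgebra $\fk\subset\gC$ and a closed $2$-form on $\fk$, and call it {\bf regular} if a Cartan subalgebra of $\fg$ normalizes $\fk$. For $G$ of inner type, their main theorem describes the structures for which this Cartan subalgebra is maximally compact. They leave open the construction of non-regular structures, and of regular ones for which $\fk$ and $\bar\fk$ have a root in common.

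Section \ref{prelim} collects the notation and the known results that we use. In Section \ref{inner} we classify all invariant $H$-twisted generalized complex structures on a group of inner type, for every closed invariant $H$ and with no regularity assumption (see Theorem \ref{classification} and Corollary \ref{moduli}).

Section \ref{outer} shows that the hypothesis of inner type is optimal. Both kinds of structures asked for in \cite{AD} exist on every even-dimensional group of outer type. It follows that all invariant generalized complex structures on $G$ are regular if and only if $G$ is of inner type (see Theorem \ref{characterization}). Moreover, the classification of invariant complex structures on the groups $SL_n(\C)$ or $SL_{2n+1}(\R)$ is a wild problem (see Theorem \ref{wild}).

In Section \ref{leasttype} we show that the type can nevertheless be controlled on groups of outer type. Theorem \ref{bound} gives a lower bound which holds for every $G$ and every invariant structure, regular or not. To state its explicit form, define $\mu(\fg)$ for a simple real Lie algebra $\fg$ by the following table, where $R^+$ is a system of positive roots of $\gC$.
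\begin{equation}\label{table}
\begin{array}{l|c}
\fg & \mu(\fg)\\ \hline
\text{inner type} & |R^+|\\
\fsl_n(\R)\ (n\geq3),\quad \fsl_{n/2}(\mathbb H)\ (n\geq4),\quad \fsl_n(\C)\ (n\geq 2) & n-1\\
\fso_{p,q},\quad p,q\ \text{odd},\ p+q=2m\geq8 & m(m-1)-3\\
\text{the two outer real forms of } \fe_6 & 26
\end{array}
\end{equation}
The table covers all simple real Lie algebras except the complex ones not of type $A$. If $G$ has even dimension and the simple ideals $\fg_i$ of $\fg$ occur in the table, then the least type of an invariant generalized complex structure on $G$ is exactly $\sum_i\mu(\fg_i)$ (see Theorem \ref{least}). For the orthogonal groups we obtain the whole range of types (see Corollary \ref{range}).

The closest earlier work is the following. For compact $G$, regularity was proved in \cite{AD} under a closedness assumption, which Mayanskiy \cite{mayanskiy} removed. He also treated the real forms of $G_2$ and found a non-regular structure on $SO_0(2n-1,1)$, $n\geq 4$ even. For ordinary complex structures, regularity on groups of inner type is due to Snow \cite{snow}, and non-regular examples are known on $SL_{2m-1}(\R)$ \cite{FGM} and $SL_2(\C)$ \cite{KM}. Section \ref{inner} combines the computations of \cite{AD} with a result which is essentially due to Malyshev \cite{malyshev}, see also \cite{akhiezer}. The only determination of the possible types known to us is the one for regular structures on groups of inner type in \cite{AD}. Our lower bound uses a different method, based on the local structure theorem for actions of reductive groups.

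\section{Preliminary material}\label{prelim}

\subsection{Real semisimple Lie algebras}

Throughout the paper $G$ is a connected real semisimple Lie group, with Lie algebra $\fg$ and rank $r$. Generalized complex structures exist only in even dimension, so {\it we assume that $r$ is even}. The simple ideals of $\fg$ may have odd rank. We write $\sigma(X)=\bar X$ for the conjugation of $\gC$ with respect to $\fg$, and $\GC$ for the adjoint group of $\gC$. For the following facts see \cite[Chapter VI]{knapp}.

Let $\fh$ be the complexification of a maximally compact Cartan subalgebra of $\fg$, with root system $R$. We choose positive roots with $\sigma(R^+)=-R^+$. Then $\theta:=-\sigma$ permutes the set $\Pi$ of simple roots. The algebra $\fg$ is of {\bf inner type} if $\theta=\Id$, or equivalently if $\sigma=c\circ\tau$ with $c\in\GC$ and $\tau$ the conjugation of a compact real form. Otherwise it is of {\bf outer type}.

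For $P\subset R$, let $\fg(P)$ be the sum of the root spaces $\fg_\alpha$, $\alpha\in P$. For $S\subset\Pi$, let $R_S$ be the set of roots spanned by $S$, let $R_S^+=R_S\cap R^+$, and put
\[
\fm_S=\fh+\fg(R_S),\quad \fs_S=[\fm_S,\fm_S],\quad
\fu_S^{\pm}=\fg(\pm(R^+\setminus R_S)),\quad \fp_S=\fm_S+\fu^+_S.
\]
Then $\bar\fs_S=\fs_{\theta S}$, $\fp_S+\bar\fp_S=\gC$ and
\begin{equation}\label{seaweed}
\fq_S:=\fp_S\cap\bar\fp_S=\fh+\fg(-R_S^+)+\fg(R^+_{\theta S}).
\end{equation}
The algebras $\fq_S$ are seaweed algebras in the sense of \cite{DK}.

We shall need the local structure theorem \cite{BLV,knop}, in the form given in \cite[Theorem 2]{timashev}.

\begin{thm}\label{LST}
Let $X$ be a smooth irreducible $\GC$-variety. There are a parabolic subgroup $M\ltimes U$, with Levi factor $M$ and unipotent radical $U$, and a locally closed $M$-stable subvariety $Z\subset X$, such that the action map $U\times Z\to X$ is an open embedding and $[M,M]$ acts trivially on $Z$.
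\end{thm}

\subsection{Admissible pairs}

For a linear form $\xi$ on a Lie algebra $\fq$ we put $d\xi(X,Y)=-\xi([X,Y])$, and we write $\fq^\xi$ for the kernel of $d\xi$. Consider the Lie algebra $\fd=\gC\ltimes(\gC)^*$ of the connected algebraic group $D=\GC\ltimes(\gC)^*$. A complex subalgebra $\fk\subset\gC$ and a closed form $\omega\in\Lambda^2\fk^*$ define a subalgebra
\[
L(\fk,\omega)=\{X+\eta\in\fd:\ X\in\fk,\ \eta|_{\fk}=i_X\omega\}.
\]
The group $D$ permutes these subalgebras, and for $\xi\in(\gC)^*$ we have
\begin{equation}\label{gauge}
\exp(\xi)\,L(\fk,\omega)=L(\fk,\omega-d\xi|_{\fk}).
\end{equation}
The pair $(\fk,\omega)$ is {\bf admissible} if $\fk+\bar\fk=\gC$ and $\mathrm{Im}(\omega|_{\fl})$ is non-degenerate on $\fl:=\fk\cap\fg$. This is equivalent to $L(\fk,\omega)\cap\overline{L(\fk,\omega)}=0$.

Invariant generalized complex structures on $G$ correspond bijectively to admissible pairs, and the type is $\mathrm{codim}\,\fk$ \cite{AD,milburn}. Complex structures correspond to the pairs with $\fl=0$ and $\omega=0$. For structures twisted by a closed form $H\in\Lambda^3\fg^*$, the equation $d\omega=0$ is replaced by $d\omega=H|_{\fk}$, with a suitable sign convention \cite{gualtieri}. A closed $B\in\Lambda^2\fg^*$ acts by the {\bf $B$-field transformation} $\omega\mapsto\omega+B|_{\fk}$.

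\begin{lem}\label{reductive}\cite[Section 3.1]{AD}
A reductive Lie algebra with a closed non-degenerate $2$-form is abelian.
\end{lem}

The next lemma is a special case of the computation behind Ra\"{\i}s' formula \cite{rais}.

\begin{lem}\label{semidirect}
Let $\fq=\fm\ltimes\fv$, with $\fv$ an abelian ideal. Let $\xi=\zeta+\eta\in\fm^*\oplus\fv^*$, where $\fm\cdot\eta=\fv^*$, and let $\fm_\eta$ be the stabilizer of $\eta$. Then the projection to $\fm$ maps $\fq^\xi$ isomorphically onto $(\fm_\eta)^\zeta$. If $X\in\fm_\eta$ and $\zeta([X,\fm])=0$, then $X$ itself belongs to $\fq^\xi$.
\end{lem}

\begin{proof}
An element $X+v$ lies in $\fq^\xi$ if and only if $X\in\fm_\eta$ and $\zeta([X,Y])+\eta([v,Y])=0$ for all $Y\in\fm$. Since $\fm\cdot\eta=\fv^*$, the map $v\mapsto\eta([v,\cdot])$ is an isomorphism from $\fv$ onto the annihilator of $\fm_\eta$ in $\fm^*$. Both claims follow.
\end{proof}

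\section{Invariant generalized complex structures on groups of inner type}\label{inner}

\subsection{The subalgebra of an admissible pair}

The following proposition is essentially Malyshev's theorem \cite{malyshev,akhiezer}. We include a short proof, which reduces it to the compact case.

\begin{prop}\label{parabolic}
Let $\fg$ be of inner type and let $\fk\subset\gC$ be a complex subalgebra with $\fk+\bar\fk=\gC$. Then $[\fp,\fp]\subset\fk\subset\fp$ for some parabolic subalgebra $\fp$.
\end{prop}

\begin{proof}
Write $\sigma=c\circ\tau$, and let $\fg_c$ be the compact form fixed by $\tau$. The set of all $g\in\GC$ with $\fk+g\tau\fk=\gC$ is Zariski open and contains $c$. The set $\exp(i\fg_c)$ is Zariski dense, because a holomorphic function which vanishes on it vanishes on $\exp(\gC)$. Hence $\fk+\exp(2X)\tau\fk=\gC$ for some $X\in i\fg_c$. The conclusion is invariant under conjugation, so we may replace $\fk$ by $\exp(-X)\fk$ and assume that
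\begin{equation}\label{compact}
\fk+\tau\fk=\gC.
\end{equation}
The map $Y\mapsto Y-\tau Y$ has kernel $\fg_c$, and it sends $\fk$ and $\tau\fk$ to the same real subspace. So (\ref{compact}) gives $\fk+\fg_c=\gC$.

Let $P\subset\GC$ be the normalizer of $\fk$, which is an algebraic subgroup. The compact group generated by $\fg_c$ has an open orbit on the connected manifold $\GC/P$. Thus $\GC/P$ is compact and $P$ is parabolic.

Write its Lie algebra as $\fp=\fm\oplus\fu$, with Levi factor $\fm=\fp\cap\tau\fp$ and nilradical $\fu$, so that $\gC=\tau\fu\oplus\fm\oplus\fu$. The ideal $\fk$ of $\fp$ is stable under the center of $\fm$, so $\fk=(\fk\cap\fm)\oplus(\fk\cap\fu)$. By (\ref{compact}), $\fu\subset\fk$ and $(\fk\cap\fm)+\tau(\fk\cap\fm)=\fm$. Every simple ideal of $\fm$ is $\tau$-stable, and therefore lies in the ideal $\fk\cap\fm$. Hence $[\fp,\fp]=[\fm,\fm]+\fu\subset\fk$.
\end{proof}

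\subsection{The classification}

Let $H\in\Lambda^3\fg^*$ be closed. Every cohomology class of $\fg$ has a bi-invariant representative, so we can fix a decomposition
\[
H=H_0+dB_H,\qquad H_0(X,Y,Z)=Q([X,Y],Z),
\]
with $B_H\in\Lambda^2\fg^*$ and $Q$ an invariant symmetric form. The form $H_0$ vanishes on every Borel subalgebra $\fb$, because $Q([\fb,\fb],\fb)=0$. For $H=0$ we take $B_H=0$.

\begin{thm}\label{classification}
Let $G$ be of inner type. The invariant $H$-twisted generalized complex structures on $G$ are in bijection with the following data:
\begin{enumerate}
\item[i)] a maximally compact Cartan subalgebra $\ft\subset\fg$ and a system $R^+$ of positive roots relative to $\ft^{\C}$;
\item[ii)] a generalized complex structure on the vector space $\ft$, that is, a subspace $\fh_0\subset\ft^{\C}$ with $\fh_0+\bar\fh_0=\ft^{\C}$ and a form $\omega_0\in\Lambda^2\fh_0^*$ whose imaginary part is non-degenerate on $\fh_0\cap\ft$;
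\item[iii)] a real covector $\xi\in\fg^*$ which vanishes on $\ft$.
\end{enumerate}
The corresponding pair is
\begin{equation}\label{pair}
\fk=\fh_0+\fg(R^+),\qquad \omega=\omega_0+(d\xi+B_H)|_{\fk},
\end{equation}
where $\omega_0$ is extended by zero on $\fg(R^+)$. In particular, all these structures are regular.
\end{thm}

\begin{proof}
For the pair (\ref{pair}) we have $\fk+\bar\fk=\gC$, $\fl=\fh_0\cap\ft$ and $\mathrm{Im}(\omega|_{\fl})=\mathrm{Im}(\omega_0|_{\fl})$. Also $d\omega=dB_H|_{\fk}=H|_{\fk}$. So it defines an $H$-twisted structure.

Conversely, let $(\fk,\omega)$ define such a structure, and let $\fp$ be as in Proposition \ref{parabolic}. The subalgebra $\bar\fp=c\tau\fp$ is conjugate to a parabolic subalgebra opposite to $\fp$. The equality $\fp+\bar\fp=\gC$ says that it lies in the open $P$-orbit of its conjugacy class, so it is itself opposite to $\fp$. Thus $\fm=\fp\cap\bar\fp$ is a $\sigma$-stable Levi factor, and $[\fm,\fm]\subset\fl^{\C}\subset\fm$. Since $H$ is real, $\mathrm{Im}(\omega|_{\fl})$ is closed. By Lemma \ref{reductive}, $[\fm,\fm]=0$. Hence $\fp$ is a Borel subalgebra and $\ft=\fm\cap\fg$ is a Cartan subalgebra of $\fg$.

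Let $\tau'$ be a compact conjugation which preserves $\fm$. The automorphism $\sigma\tau'$ is inner and preserves both $\fm$ and $\fp$, so it is the identity on $\fm$. Therefore all roots are imaginary on $\ft$, and $\ft$ is maximally compact. We obtain $\fk=\fh_0+\fg(R^+)$, with $\fh_0+\bar\fh_0=\ft^{\C}$.

The form $\omega'=\omega-B_H|_{\fk}$ is closed. As in \cite[Section 4.2]{AD}, no non-zero real combination of roots vanishes on $\fh_0$, since it would also vanish on $\bar\fh_0$. So the zero weight space of $\fh_0$ in $\Lambda^2\fk^*$ is $\Lambda^2\fh_0^*$. By Cartan's formula, a closed form of non-zero weight is exact. Hence $\omega'=\omega_0+d\zeta$, where $\zeta\in\fk^*$ vanishes on $\fh_0$. The form $\zeta$ is unique, because $d\zeta(X,E)=-\alpha(X)\zeta(E)$ for $X\in\fh_0$ and $E\in\fg_\alpha$. Since $\overline{\fg(R^+)}=\fg(-R^+)$, it is the restriction of a unique real $\xi$ which vanishes on $\ft$. This proves (\ref{pair}), and admissibility gives the condition on $\omega_0$.

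Finally, $\fp$ is the normalizer of $[\fk,\fk]=\fg(R^+)$ and $\ft=\fp\cap\fg$. So the data are determined by the pair.
\end{proof}

\begin{cor}\label{moduli}
Let $G$ be of inner type, with Weyl group $W$, and let $W_G=N_G(\ft)/Z_G(\ft)$. Up to invariant $B$-field transformations and inner automorphisms of $G$, the invariant generalized complex structures on $G$ are parametrized by $|W|/|W_G|$ copies of $O(r,r)/U(r/2,r/2)$. Their types are the integers from $|R^+|$ to $|R^+|+r/2$.
\end{cor}

\begin{proof}
Every closed $2$-form on $\fg$ is exact. So $B$-field transformations change only $\xi$ in (\ref{pair}), and they act transitively on this parameter. The maximally compact Cartan subalgebras are conjugate under $G$, and $W_G$ acts freely on the positive systems. The generalized complex structures on $\ft$ form the space $O(r,r)/U(r/2,r/2)$, and their types are $0,\dots,r/2$ \cite[Section 4.1]{gualtieri}.
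\end{proof}

\section{Invariant generalized complex structures on groups of outer type}\label{outer}

From now on $H=0$.

\subsection{Admissible pairs from parabolic subalgebras}

\begin{defn}
A subset $S\subset\Pi$ is {\bf good} if $\fq_S^\xi\cap[\fp_S,\fp_S]=0$ for some $\xi\in\fq_S^*$.
\end{defn}

This condition on $\xi$ is Zariski open. If it can be satisfied, we may therefore take $\xi$ real on $\fq_S\cap\fg$. The dimension of $\fq_S^\xi$ is even, since $\dim\fq_S=r+2|R_S^+|$.

\begin{prop}\label{existence}
Let $S$ be good, let $\xi$ be real as above and put $2c=\dim\fq_S^\xi$. For each $0\leq j\leq c$ there is a regular admissible pair $(\fk,\omega)$ of type $|R^+|-|R_S^+|+j$. For $j=0$ its subalgebra is $\fp_S$.
\end{prop}

\begin{proof}
Let $\fc=\fq_S^\xi\cap\fg$. Since $S$ is good, there are linear forms $x_1,y_1,\dots,x_c,y_c$ on $\fp_S$ which vanish on $[\fp_S,\fp_S]$ and restrict to a basis of the real dual of $\fc$. Extend $\xi$ to $\fp_S$ and put
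\[
\fk=\bigcap_{a\leq j}\ker(x_a+iy_a),\qquad
\omega=i\Big(d\xi+t\sum_{a>j}x_a\wedge y_a\Big)\Big|_{\fk},\qquad t\in\R.
\]
The subalgebra $\fk$ has codimension $j$ in $\fp_S$ and is normalized by $\fh$, and $\omega$ is closed.

The space $\fl$ is cut out in $\fq_S\cap\fg$ by $2j$ real equations which are independent on $\fc$. Hence $\dim\fl=\dim\fq_S-2j$, and $\fk+\bar\fk=\gC$ by counting dimensions. Also $\fl+\fc=\fq_S\cap\fg$, so the kernel of $d\xi|_{\fl}$ is $\fl\cap\fc$. On this kernel $\sum_{a>j}x_a\wedge y_a$ is real and non-degenerate. It follows that $\mathrm{Im}(\omega|_{\fl})$ is non-degenerate for small $t\neq0$.
\end{proof}

\subsection{Non-regular structures}

The construction in ii) below adds a simple root vector to an element of $\fh$. This device appears in Mayanskiy's example \cite{mayanskiy}, and for $SL_2(\C)$ it gives the non-regular structure of \cite{KM}.

\begin{prop}\label{examples}
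Let $G$ be of outer type and let $\beta\in\Pi$ satisfy $\theta\beta\neq\beta$.
\begin{enumerate}
\item[i)] There is a regular admissible pair with $\fk=\fp_{\{\beta\}}$. Its type is $|R^+|-1$, the algebras $\fk$ and $\bar\fk$ share the roots $-\beta$ and $\theta\beta$, and $\fl$ is not abelian.
\item[ii)] For each $1\leq j\leq r/2$ there is a non-regular invariant generalized complex structure of type $|R^+|+j$. For $j=r/2$ it is a complex structure.
\end{enumerate}
\end{prop}

\begin{proof}
i) For $S=\{\beta\}$ we have $\fq_S=\fh+\fg_{-\beta}+\fg_{\theta\beta}$, and the two root spaces commute. Let $\xi$ vanish on $\fh$ and be non-zero on both root spaces. Then $\fq_S^\xi=\ker\beta\cap\ker\theta\beta$. The intersection $[\fp_S,\fp_S]\cap\fh$ is spanned by the coroot $H_\beta$, which is not in $\ker\beta$. So $S$ is good and Proposition \ref{existence} applies.

ii) The forms $\beta$ and $\sigma\beta=-\theta\beta$ are linearly independent. Hence we can choose $\lambda_1=\beta,\lambda_2,\dots,\lambda_j\in\fh^*$ whose $2j$ real and imaginary parts are independent on $\fh\cap\fg$. Let $\fh_0$ be their common kernel and let $0\neq E_\beta\in\fg_\beta$. Put
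\[
Y=H_\beta+E_\beta,\qquad \fu=\fu^+_{\{\beta\}},\qquad \fk=\fh_0\oplus\C Y\oplus\fu.
\]
Since $[\fh_0,Y]=0$, this is a subalgebra of the Borel subalgebra $\fb=\fp_\emptyset$, and $\fk/\fu$ is abelian. Its codimension in $\gC$ is $|R^+|+j$.

From $\fb\cap\bar\fb=\fh$ and $\fk\cap\fh=\fh_0$ we get $\fk\cap\bar\fk=\fh_0\cap\bar\fh_0$, which has dimension $r-2j$. Hence $\fk+\bar\fk=\gC$. As $\fl^{\C}$ embeds in $\fk/\fu$, there is a $2$-form on $\fk/\fu$ whose imaginary part is non-degenerate on $\fl$. Its pull-back $\omega$ is closed, so $(\fk,\omega)$ is admissible. For $j=r/2$ we take $\omega=0$.

Let $N\subset\gC$ be the normalizer of $\fk$. An element of $\fb$ is nilpotent exactly when its $\fh$-component is zero, so $\fu$ is the set of nilpotent elements of $\fk$. Thus $N$ normalizes $\fu$, and $N\subset\fp_{\{\beta\}}$. The projection $\fp_{\{\beta\}}\to\fs_{\{\beta\}}\cong\fsl_2(\C)$, with kernel $\ker\beta+\fu$, maps $\fk$ onto the Cartan subalgebra $\C Y$, which is its own normalizer. Therefore
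\[
N\subset\ker\beta+\C Y+\fu\subset\fb,\qquad N\cap\bar N\subset N\cap\fh\subset\ker\beta.
\]
So $\dim(N\cap\fg)<r$, and $N$ contains no Cartan subalgebra of $\fg$.
\end{proof}

Theorem \ref{classification} and Proposition \ref{examples} together give the following result.

\begin{thm}\label{characterization}
For a real semisimple Lie group $G$ of even dimension, the following are equivalent:
\begin{enumerate}
\item[i)] $G$ is of inner type;
\item[ii)] every invariant generalized complex structure on $G$ is regular;
\item[iii)] every invariant complex structure on $G$ is regular;
\item[iv)] every invariant generalized complex structure on $G$ has type at least $|R^+|$;
\item[v)] $\fk\cap\fg$ is abelian for every admissible pair $(\fk,\omega)$.
\end{enumerate}
\end{thm}

\subsection{Complex structures from commutative algebras}

The classification of finite-dimensional commutative associative algebras is wild: it contains the classification of pairs of matrices up to simultaneous similarity \cite{BLS}. The next theorem shows that this problem is part of any extension of Theorem \ref{classification} to all groups of outer type.

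\begin{thm}\label{wild}
Let $n\geq2$ and let $G$ be $SL_n(\C)$ or $SL_{2n+1}(\R)$. Every $n$-dimensional commutative associative unital complex algebra $A$ defines an invariant complex structure $J_A$ on $G$. The structures $J_A$ and $J_{A'}$ are related by an automorphism of $G$ if and only if $A\cong A'$.
\end{thm}

\begin{proof}
Let $\lambda(A)\subset\fgl(A)$ be the algebra of multiplication operators, and let $\ff\subset\fgl(A)$ be the annihilator of $1\in A$. Then $\fgl(A)=\lambda(A)\oplus\ff$. Both constructions below are natural in $A$, so isomorphic algebras give equivalent structures.

Let $G=SL_n(\C)=SL(A)$. Put $\fa=\lambda(A)\cap\fsl(A)$ and let $\fp\subset\fsl(A)$ be the stabilizer of the line $\C1$, so that $\fsl(A)=\fa\oplus\fp$. Then $\fk=\fa\oplus\bar\fp$ is complementary to its conjugate in $\gC=\fsl(A)\oplus\fsl(\bar A)$, and it defines $J_A$. An automorphism which takes $J_A$ to $J_{A'}$ cannot exchange the two simple ideals of $\gC$, because $\dim\fa\neq\dim\fp$. So $\fa'$ is conjugate to $\fa$ or to its transpose. Since $\lambda(A)=\fa+\C\,\Id$ is commutative, $A\cong A'$.

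Let $G=SL_{2n+1}(\R)$, acting on the real space $A\oplus\R$, whose complexification is $V=A\oplus\C\oplus\bar A$. The stabilizer in $\gC$ of the flag $A\subset A\oplus\C$ is opposite to its conjugate. It has Levi factor $\fgl(A)\oplus\fgl(\bar A)$, and we denote its nilradical by $\fu$. The subalgebra $\fk=(\lambda(A)\oplus\bar\ff)+\fu$ is complementary to $\bar\fk$, and it defines $J_A$.

Since $\fu\supset\Hom(V/A,A)$, a $\fk$-invariant subspace of $V$ either lies in $A$ or contains it. So $A$ is the only invariant subspace of dimension $n$. Dually, $A\oplus\C$ is the only one of codimension $n$. The image of $\fk$ in $\fgl(A)$ is the abelian algebra $\lambda(A)$, and its image in $\fgl(V/(A\oplus\C))$ is the non-abelian algebra $\bar\ff$. The automorphism $X\mapsto-X^t$ exchanges the roles of these two images. Hence an automorphism which takes $J_A$ to $J_{A'}$ is conjugation by a matrix. It carries $\lambda(A)$ to $\lambda(A')$, so $A\cong A'$.
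\end{proof}

\section{The least type of an invariant generalized complex structure}\label{leasttype}

\subsection{A lower bound}

In this subsection $G$ is arbitrary. We attach a subset $S\subset\Pi$ to every subalgebra $\fk$, and we show that admissibility restricts $S$.

\begin{lem}\label{normal}
Let $\omega$ be a closed $2$-form on a complex subalgebra $\fk\subset\gC$. There are a subset $S\subset\Pi$ and a $D$-conjugate $L(\fk',\omega')$ of $L(\fk,\omega)$ such that
\begin{equation}\label{normalform}
\fs_S\subset L(\fk',\omega'),\qquad \fk'\cap\fu_S^-=0,\qquad
[\fs_S,\gC]\subset\fk'+\fu_S^-.
\end{equation}
In particular, $\mathrm{codim}\,\fk\geq|R^+|-|R_S^+|$.
\end{lem}

\begin{proof}
Let $\widehat K\subset\GC$ be the smallest algebraic subgroup whose Lie algebra $\hat\fk$ contains $\fk$. By Chevalley's theorem \cite[Corollary 7.9]{borel}, $[\hat\fk,\hat\fk]\subset\fk$. Apply Theorem \ref{LST} to $X=\GC/\widehat K$. After a translation, $M$ and $U$ have Lie algebras $\fm_S$ and $\fu_S^-$ for some $S$.

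Choose $z\in Z$ and replace $\fk$ by a conjugate $\fk'$ such that $\hat\fk'$ is the stabilizer of $z$. Then $\fs_S\subset\hat\fk'$ and
\[
\gC/\hat\fk'=T_zX\cong\fu_S^-\oplus T_zZ,
\]
where $\fs_S$ acts trivially on $T_zZ$. Thus $\hat\fk'\cap\fu_S^-=0$ and $[\fs_S,\gC]\subset\hat\fk'+\fu_S^-$. Since $\fs_S$ is semisimple, we deduce
\[
\fs_S=[\fs_S,\fs_S]\subset\fk',\qquad
[\fs_S,\gC]=[\fs_S,[\fs_S,\gC]]\subset\fk'+\fu_S^-.
\]

Let $\omega$ now denote the conjugated form on $\fk'$. As it is closed, $X\mapsto i_X\omega$ is a $1$-cocycle of $\fs_S$ with values in $(\fk')^*$. By Whitehead's lemma there is $\xi$ with $i_X\omega=i_Xd\xi$ for all $X\in\fs_S$. By (\ref{gauge}) we may take $\omega'=\omega-d\xi$.
\end{proof}

The next lemma is a variant of the usual criterion for generic stabilizers \cite{elashvili}.

\begin{lem}\label{generic}
Let $L_1,L_2$ be complex subalgebras of $\fd$ which contain a non-zero semisimple element $x\in\gC$. If $[x,\fd]\subset L_1+L_2$, then $L_1\cap gL_2\neq0$ for all $g\in D$.
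\end{lem}

\begin{proof}
Let $\fd^x$ be the centralizer of $x$. Then $\fd=\fd^x\oplus[x,\fd]=L_1+\fd^x+L_2$. So the elements
\[
g=\exp(a)\exp(z)\exp(b),\qquad a\in L_1,\quad z\in\fd^x,\quad b\in L_2,
\]
fill a neighborhood of the identity in $D$. For such $g$, the vector $\exp(a)x$ lies in $L_1\cap gL_2$. The set of $g$ with $L_1\cap gL_2=0$ is Zariski open in the irreducible variety $D$ and misses this neighborhood, so it is empty.
\end{proof}

\begin{defn}
A subset $S\subset\Pi$ is {\bf obstructed} if, for some $\xi\in\fq_S^*$, the center of $\fq_S^\xi$ contains a non-zero semisimple element of $\fs_{S\cap\theta S}$.
\end{defn}

\begin{thm}\label{bound}
For every invariant generalized complex structure $\mathcal J$ on $G$ there is an unobstructed subset $S\subset\Pi$ such that
\[
\mathrm{type}(\mathcal J)\geq|R^+|-|R_S^+|.
\]
\end{thm}

\begin{proof}
Let $(\fk,\omega)$ be the admissible pair of $\mathcal J$, and let $S$, $\fk'$, $\omega'$ be as in Lemma \ref{normal}. We must show that $S$ is unobstructed. Suppose instead that $x\neq0$ is a semisimple element of $\fs_{S\cap\theta S}$ which lies in the center of $\fq_S^\xi$. Extend $\xi$ to $\gC$ so that it vanishes on $[x,\gC]$. Then $\exp(\xi)$ fixes $x$.

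We deform $\fk'$ in the manner of a horospherical contraction \cite{popov}. Let $h\in\fh$ satisfy $\alpha(h)=0$ for $\alpha\in S$ and $\alpha(h)=1$ for $\alpha\in\Pi\setminus S$. For real $s$ and $t$ put
\[
L_{s,t}=\exp(th)\,L(\fk',s\omega').
\]
This subalgebra contains $\fs_S$, hence both $x$ and $\bar x$. For $s\neq0$ it is $D$-conjugate to $L(\fk,s\omega)$, and the pair $(\fk,s\omega)$ is admissible. So there is $g\in D$ with $L_{s,t}\cap g\bar L_{s,t}=0$. We apply Lemma \ref{generic} to $L_1=L_{s,t}$ and $L_2=\exp(\xi)\bar L_{s,t}$, both of which contain $x$. It will give a contradiction once we find $s\neq0$ and $t$ with
\begin{equation}\label{goal}
[x,L_{s,t}]+\exp(\xi)[x,\bar L_{s,t}]=[x,\fd].
\end{equation}

We first prove (\ref{goal}) with $L_\infty:=L(\fp_S,0)$ in place of $L_{s,t}$. Since $\fp_S+\bar\fp_S=\gC$, the projection $\fd\to\gC$ embeds
\[
L_\infty\cap\exp(\xi)\bar L_\infty=L(\fp_S,0)\cap L(\bar\fp_S,-d\xi)
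\]
into $\fq_S^\xi$, and it commutes with $\ad\,x$. So $x$ centralizes this intersection. The spaces $[x,L_\infty]$ and $\exp(\xi)[x,\bar L_\infty]$ therefore meet in $0$. Each has dimension $\dim[x,\gC]=\frac12\dim[x,\fd]$, so their sum is $[x,\fd]$.

Now let $y$ be $x$ or $\bar x$. By (\ref{normalform}) and the semisimplicity of $\ad\,y$,
\[
[y,\gC]=[y,\fk']\oplus[y,\fu_S^-]=[y,\fp_S]\oplus[y,\fu_S^-].
\]
Hence $[y,\fk']$ is the graph of a linear map $\phi:[y,\fp_S]\to[y,\fu_S^-]$, and $[y,\exp(th)\fk']$ is the graph of $\exp(th)\,\phi\,\exp(-th)$. The eigenvalues of $\ad\,h$ are non-negative on $\fp_S$ and negative on $\fu_S^-$, so this map tends to $0$ as $t\to+\infty$.

The space $[y,L_{0,t}]$ is the sum of $[y,\exp(th)\fk']$ and its annihilator in $[y,\gC]^*$. It therefore tends to $[y,L_\infty]$ in the Grassmannian. Since $[x,\bar L_{0,t}]$ is the complex conjugate of $[\bar x,L_{0,t}]$, equality (\ref{goal}) holds for $s=0$ and some large $t$. For this $t$ both summands in (\ref{goal}) depend continuously on $s$. So the equality also holds for small $s\neq0$, as required.
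\end{proof}

\subsection{Computation of the least type}

The definitions of good and obstructed subsets make sense in any rank, so we can apply them to the simple ideals of $\fg$. We number simple roots as in Bourbaki's tables.

\begin{lem}\label{criterion}
Write $\fq_S=\fm\ltimes\fv$, where $\fm=\fm_{S\cap\theta S}$ and $\fv$ is the sum of the remaining root spaces. Suppose that $\fv$ is abelian and that some $\eta\in\fv^*$ has an open orbit, whose stabilizer is a reductive algebraic group with non-abelian Lie algebra $\fm_\eta$. Then $S$ is obstructed.
\end{lem}

\begin{proof}
The Killing form $\langle\cdot,\cdot\rangle$ of $\gC$ is non-degenerate on $\fm_\eta$. Let $z$ be a regular semisimple element of $\fm_\eta$ and put $\xi=\langle z,\cdot\rangle|_{\fm}+\eta$. By Lemma \ref{semidirect}, $\fq_S^\xi$ is the centralizer of $z$ in $\fm_\eta$. This is a Cartan subalgebra of $\fm_\eta$. It is abelian and contains a non-zero semisimple element of $[\fm_\eta,\fm_\eta]\subset\fs_{S\cap\theta S}$.
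\end{proof}

\begin{prop}\label{lower}
Let $\fg$ be one of the simple Lie algebras in (\ref{table}). If $S$ is unobstructed, then $|R^+|-|R_S^+|\geq\mu(\fg)$.
\end{prop}

\begin{proof}
A non-empty $\theta$-stable subset is obstructed, by Lemma \ref{criterion} with $\fv=0$. This settles the algebras of inner type. It also settles the second row of the table, since $S\neq\Pi$ implies $\dim\fu_S^+\geq n-1$ there.

For the last two rows we may replace $S$ by $\theta S$, using the diagram automorphism of $\gC$. In each case below, $S\setminus\theta S$ consists of one root $\beta$, which has coefficient at most $1$ in every root of $R_S^+$. By (\ref{seaweed}), the roots of $\fv$ are those of $-R_S^+$ which involve $\beta$ and those of $R^+_{\theta S}$ which involve $\theta\beta$. No sum of two of them is a root, so $\fv$ is abelian.

\smallskip
{\it a) Type $D_m$.} Here $\theta$ exchanges $\alpha_{m-1}=\epsilon_{m-1}-\epsilon_m$ and $\alpha_m=\epsilon_{m-1}+\epsilon_m$. If $S\neq\theta S$, we may assume that $\alpha_m\in S$ and $\alpha_{m-1}\notin S$. The connected component of $\alpha_m$ in $S$ has type $A_k$ for some $k\geq1$, and the roots of $\fv$ are $\pm\epsilon_i-\epsilon_m$, for $m-k\leq i<m$. Thus
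\[
\fm=\fm'\oplus\fgl_k\oplus\C,\qquad \fv=\C^k\oplus(\C^k)^*,
\]
where $\fm'$ acts trivially and $\C$ acts by scalars on $\fv$. The simple roots of $\fm'$ are those of the other components of $S$. A vector and a covector with non-zero pairing have an open orbit, with stabilizer $\fm'\oplus\fgl_{k-1}$. By Lemma \ref{criterion}, an unobstructed $S$ must be connected, with $k\leq2$. Hence $|R_S^+|\leq3$, while $|R^+|=m(m-1)$.

\smallskip
{\it b) Type $E_6$.} Here $|R^+|=36$, and $\theta$ exchanges $\alpha_1$ with $\alpha_6$ and $\alpha_3$ with $\alpha_5$. The subsets with $|R_S^+|>10$ have type $E_6$, $A_5$, $D_4$, $D_5$ or $A_4+A_1$. The first three are $\theta$-stable. Up to $\theta$, the other two are $\Pi\setminus\{\alpha_6\}$ and $\Pi\setminus\{\alpha_5\}$. In both cases $\fv$ is a sum of two irreducible modules, which the two-dimensional center of $\fm$ scales independently.

If $S=\Pi\setminus\{\alpha_6\}$, then $\fm=\fso_8\oplus\C^2$ and $\fv$ is a sum of two non-isomorphic $8$-dimensional modules. A pair of non-isotropic vectors has an open orbit, with stabilizer of type $G_2$.

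If $S=\Pi\setminus\{\alpha_5\}$, then $\fm=\fsl_2\oplus\fsl_3\oplus\fsl_2\oplus\C^2$ and
\[
\fv^*=\Hom(\C^2,\C^3)\oplus\Hom(\C^3,\C^2),
\]
where each $\fsl_2$ acts on one copy of $\C^2$. A pair of maps whose composition $\C^2\to\C^2$ is invertible has an open orbit, with stabilizer $\fgl_2$.

Both subsets are obstructed by Lemma \ref{criterion}. So $|R_S^+|\leq10$ for every unobstructed $S$.
\end{proof}

\begin{prop}\label{upper}
Each simple Lie algebra $\fg$ in (\ref{table}) has a good subset $S$ with $|R^+|-|R_S^+|=\mu(\fg)$.
\end{prop}

\begin{proof}
For inner type take $S=\emptyset$. In the second row of the table, let $S$ be the complement in $\Pi$ of one end node.

For $\fg=\fsl_n(\C)$, the algebra $\fq_S$ is a sum of two copies of $\fgl_{n-1}\ltimes\C^{n-1}$. The stabilizer in $\fgl_{k}$ of a non-zero covector is isomorphic to $\fgl_{k-1}\ltimes\C^{k-1}$. By Lemma \ref{semidirect} and induction, $\fq_S^\xi=0$ for some $\xi$.

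For the outer real forms of $\fsl_n(\C)$, we may assume that $\fp_S$ is the stabilizer of a line in $\C^n$. Then $\fq_S$ is the traceless part of the stabilizer $\fa_n\subset\fgl_n$ of this line and a second one. Let $\lambda_1,\lambda_2$ be the characters of $\fa_n$ on the two lines. We claim that, for some $\xi$,
\begin{equation}\label{claim}
(\lambda_1,\lambda_2)\ \text{is injective on}\ \fa_n^\xi
\quad\text{and}\quad
\tr=\tfrac n2(\lambda_1+\lambda_2)\ \text{on}\ \fa_n^\xi.
\end{equation}
Since $\lambda_1$ and $\tr$ vanish on $[\fp_S,\fp_S]$, the claim implies that $S$ is good.

The claim is clear for $n=2$. For $n\geq3$ we apply Lemma \ref{semidirect} to
\[
\fa_n=(\C^2\oplus\fgl_{n-2})\ltimes\Hom(\C^{n-2},\C^2),
\]
where $\C^2$ is the space of diagonal matrices $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2)$. A generic $\eta\in\Hom(\C^2,\C^{n-2})$ has an open orbit, and its stabilizer is $\{(\Lambda,A):A\eta=\eta\Lambda\}$. For $n=3$ this consists of the scalar matrices, so (\ref{claim}) holds. For $n\geq4$, the map $(\Lambda,A)\mapsto A$ identifies the stabilizer with $\fa_{n-2}$ and respects $\lambda_1$ and $\lambda_2$. As $\tr=\lambda_1+\lambda_2+\tr A$, the claim follows by induction.

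Finally, the diagrams $D_m$ and $E_6$ contain a chain $C$ of type $A_{n-1}$ which is reversed by $\theta$. For $D_m$ it is $\{\alpha_{m-1},\alpha_{m-2},\alpha_m\}$, with $n=4$. For $E_6$ it is $\Pi\setminus\{\alpha_2\}$, with $n=6$. Let $S$ be $C$ with one end node removed, so that $|R_S^+|$ is $3$ or $10$, respectively. The algebra $\fq_S$ is the direct sum of the center of $\fm_C$ and the traceless part of $\fa_n$, taken in $\fs_C\cong\fsl_n(\C)$. The intersection $[\fp_S,\fp_S]\cap\fm_C$ is the derived algebra of $\fp_S\cap\fs_C$. So $S$ is good by the previous case.
\end{proof}

\begin{thm}\label{least}
Let $G$ be a real semisimple Lie group of even dimension, and let $\fg_1,\dots,\fg_k$ be the simple ideals of $\fg$. Suppose that each $\fg_i$ which is a complex Lie algebra is isomorphic to some $\fsl_n(\C)$. Then the least type of an invariant generalized complex structure on $G$ is
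\[
\mu(\fg_1)+\dots+\mu(\fg_k),
\]
with $\mu$ given by (\ref{table}). It is attained by a regular structure whose subalgebra $\fk$ is parabolic.
\end{thm}

\begin{proof}
A subset $S\subset\Pi$ is a disjoint union of subsets $S_i$, one for each $\fg_i$, and $\fp_S$ and $\fq_S$ split accordingly. If some $S_i$ is obstructed, then so is $S$: extend $\xi$ by zero on the other summands. The lower bound thus follows from Theorem \ref{bound} and Proposition \ref{lower}. If every $S_i$ is good, then $S$ is good. So the bound is attained, by Propositions \ref{upper} and \ref{existence}.
\end{proof}

\begin{cor}\label{range}
Let $\fg=\fso_{p,q}$, with $p,q$ odd, $p+q=2m\geq8$ and $m$ even. The types of the invariant generalized complex structures on $G$ are exactly the integers $t$ with
\[
m(m-1)-3\leq t\leq m(m-1)+\frac m2.
\]
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{least}, and the upper bound is $\frac12\dim G$. For the subset $S$ of Proposition \ref{upper}, $\fq_S^\xi$ contains the center of $\fm_C$, which has dimension $m-3>0$. Hence Proposition \ref{existence} gives the types $|R^+|-3$ and $|R^+|-2$. Proposition \ref{examples} i) gives $|R^+|-1$. Proposition \ref{existence} with $S=\emptyset$ gives the remaining values.
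\end{proof}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{bound} also holds when $\fg$ has complex simple ideals not of type $A$, but we have not determined the least type in that case. If $\ff$ is a subalgebra of a complex simple Lie algebra $\fs$ and has a complex symplectic form, then $\fk=\fs\oplus\ff$ defines a structure of type $\mathrm{codim}\,\ff$ on the underlying real group. An answer would therefore bound the rank of skew-symmetric solutions of the classical Yang--Baxter equation \cite{GG}.

\item For the outer real forms of $\fso_{2m}(\C)$, $m\geq 4$, and of $\fe_6$ we have neither a complete list of structures nor an analogue of Theorem \ref{wild}.
\end{enumerate}
\end{rem}

\end{document}
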